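\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Shi's pointwise equidistribution theorem]{A short proof of Shi's pointwise equidistribution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a semisimple group $G$ act on a finite-volume homogeneous space, and let $\{g_t\}\le G$ be a diagonalizable flow that is nontrivial in each simple factor. Shi proved that for every point $x$, and almost every $u$ in the unstable horospherical subgroup of $G$, the trajectory $g_tux$ equidistributes in $\overline{Gx}$. We give a short proof from Ratner's theorems and Dani--Margulis non-divergence. One stopping-time argument replaces the two Margulis functions of the earlier proofs. It applies directly to every expanding subgroup of the horospherical group, abelian or not.
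\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in a Lie group $L$, let $X=L/\Gamma$, and let $G\le L$ be a nontrivial connected semisimple Lie subgroup. Let $g_t=\exp(tz)$ be a one-parameter subgroup of $G$ that is $\Ad$-diagonalizable over $\R$, and put
\[
G^+=\{g\in G: g_{-t}gg_t\to e\text{ as }t\to\infty\}.
\]
In every finite-dimensional real representation $V$ of $G$, the element $z$ is diagonalizable over $\R$. Write $V=V^+\oplus V^0\oplus V^-$ according to the signs of its eigenvalues, and let $\pi_+$ be the projection onto $V^+$. Following \cite{Shi}, a connected subgroup $U\le G^+$ normalized by $\{g_t\}$ is called \emph{expanding} if $\pi_+(Uv)\ne\{0\}$ for every nonzero vector $v$ in every nontrivial irreducible representation of $G$.

\begin{theorem}\label{main}
Let $U\le G^+$ be expanding. For every $x\in X$ and Haar-almost every $u\in U$,
\begin{equation}\label{goal}
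\lim_{T\to\infty}\frac1T\int_0^T\varphi(g_tux)\,dt=\int\varphi\,d\mu_{\overline{Gx}}
\qquad\text{for all }\varphi\in C_c(X),
\end{equation}
where $\mu_{\overline{Gx}}$ is the homogeneous probability measure on $\overline{Gx}$. If $g_1$ projects nontrivially to each simple factor of $G$, this applies to $U=G^+$.
\end{theorem}

The case $U=G^+$ is Shi's main theorem \cite[Theorem 1.1]{Shi}. The case of abelian $U$ is his Theorem 1.2.

\subsection*{Previous proofs}
Shi follows a scheme of Chaika and Eskin \cite{CE}: show that almost every limit measure is $U$-invariant, loses no mass, and gives no mass to the singular sets. The last two steps are the difficult ones. For them he uses two Margulis functions, that is, functions contracted by an averaging operator. One is the Benoist--Quint function \cite{BQ} for the cusps. The other is for the singular sets, and is contracted by a first-return process. Large deviation estimates and Mozes's theorem \cite{Mo} then settle the abelian case. The case $U=G^+$ needs in addition a case analysis of root systems and the equidistribution of translates \cite{Sh,ShW}.

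Prohaska, Sert and Shi \cite[Theorem 1.11]{PSS} removed the abelian hypothesis for $G$ with finite centre, and also treated fractal measures. They too use two Margulis functions, together with the Eskin--Lindenstrauss classification of stationary measures. These are the only two proofs for general $L$ that I know.

Effective mixing gives a proof, with a rate, in certain cases with $G=L$ \cite{KSW}. Khalil \cite{Kh} has a general criterion for convergence along a set of times of full upper density. Solan and Wieser \cite{SoW} treat curves in abelian horospheres of $\mathrm{SL}_d(\R)/\mathrm{SL}_d(\mathbb Z)$. They avoid Margulis functions by combining linearization and quantitative non-divergence with an analysis of long and short intervals. The recent work of Shah and Yang \cite{SY} on affine subspaces extends the method of Margulis functions.

\subsection*{What is new}
The contribution of this paper is the proof, and specifically its treatment of the two difficult steps. We attach to a point $y$ a \emph{waiting time} $f(y)$, read off from a discrete set of vectors. After any time longer than $f(y)$, a random trajectory from $y$ lies, with probability at least $1-\varepsilon$, in a fixed compact set that misses a given singular set. The compact set depends on $\varepsilon$, but \emph{the waiting time does not}. Moreover, $f$ grows at most linearly along trajectories.

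So we wait and look. After each failure we wait $R$ times longer, where $R$ is independent of $\varepsilon$. A run of $r$ failures costs time of order $R^r$ and has probability at most $\varepsilon^r$. Hence failures take up a fraction $O(\varepsilon)$ of the time.

This handles the cusps and the singular sets together. It needs no contraction inequality, first-return estimate or large deviation bound. Nor does the proof use root systems, equidistribution of translates, Mozes's theorem, or the classification of stationary measures. It is qualitative: it does not give the exponential bounds in Shi's intermediate propositions, which the theorem does not require.

Several ideas are borrowed. The overall scheme is that of \cite{CE,Shi}, and linearization is due to Dani and Margulis \cite{DM2}. Separating off the $G$-fixed part of a vector follows \cite{BQ}. The coding of the flow by a random walk comes from \cite{SiW,PSS}, and martingales are used for $U$-invariance in \cite{SoW}. The use of Poincar\'e recurrence at the end is in the spirit of \cite{Mo}.

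\section{Standard tools}

We write $|\cdot|$ for Lebesgue measure. A subset of a vector space is \emph{locally finite} if its bounded subsets are finite. The group $L$ acts by $\Ad$ on the exterior algebra $\bigwedge\mathfrak l$ of its Lie algebra. For a closed subgroup $H$, let $p_H$ be a nonzero vector in the line $\bigwedge^{\dim H}\mathfrak h$.

We quote three classical facts from unipotent dynamics. In (B) and (C), $L$ is connected.

\smallskip\noindent
\textbf{(A) Orbit closures} (\cite{R2}; see \cite[Theorem 4.2]{Sh}).
\emph{If $G$ is generated by $\Ad$-unipotent one-parameter subgroups of $L$, then for every $x\in X$ there is a closed connected subgroup $F\supset G$ such that $\overline{Gx}=Fx$ and $Fx$ carries an $F$-invariant probability measure $\mu_{\overline{Gx}}$.}

\smallskip\noindent
\textbf{(B) Invariant measures} (\cite{R1} and \cite[Theorem 3.4]{DM2}; see \cite[Theorem 2.2]{MS} and \cite[Theorems 3.1, 3.2, Proposition 4.1]{Sh}).
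\emph{Let $U\le L$ be a connected $\Ad$-unipotent subgroup. There is a countable family $\mathcal H$ of closed connected subgroups $H\neq L$, each with $H\Gamma$ closed and $\Gamma p_H$ locally finite, such that a $U$-invariant probability measure on $X$ is $L$-invariant provided it vanishes on all the sets}
\[
X_H=\{l\Gamma: l\in L,\ U\subset lHl^{-1}\},\qquad H\in\mathcal H .
\]
We discard from $\mathcal H$ those $H$ for which $X_H$ is empty.

\smallskip\noindent
\textbf{(C) Non-divergence} (\cite{DM1}, in the form \cite[Theorems 2.1, 2.2]{Sh}).
\emph{There is a locally finite $\Gamma$-invariant set $D_\infty\subset\bigwedge\mathfrak l\setminus\{0\}$ such that, given $\alpha,\varepsilon>0$ and $d,m\ge 1$, there is a compact $K\subset X$ with the following property. Let $\Theta:\R^m\to L$ be continuous, with $\Ad\circ\,\Theta$ polynomial of degree at most $d$, and let $B\subset\R^m$ be a ball. If $\sup_{s\in B}\|\Theta(s)v\|\ge\alpha$ for all $v\in D_\infty$, then}
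\[
|\{s\in B:\Theta(s)\Gamma\notin K\}|\le\varepsilon|B|.
\]

These facts\footnote{In \cite{Sh}, $D_\infty$ is a finite union of orbits $\Gamma p_W$. Each $W$ is the preimage of a unipotent subgroup with a compact orbit in a semisimple quotient $\bar L=L/M$, in which the image of $\Gamma$ is a lattice. Local finiteness is \cite[Theorem 3.4]{DM2} applied in $\bar L$: both groups are unimodular, so wedging with $p_M$ embeds $\bigwedge\bar{\mathfrak l}$ equivariantly in $\bigwedge\mathfrak l$.}
are ingredients of Shah's theorem on translates \cite{Sh}, so Shi's proof already depends on them. Like the Benoist--Quint function, (C) rests on the structure theory of lattices. It is an estimate at a single time, and says nothing about singular sets or about individual $g_t$-trajectories.

We also use two facts from analysis. The first is the Remez inequality \cite{BG}: if $q$ is a real polynomial of degree at most $d$ and $\sup_B|q|\ge1$ on a ball $B\subset\R^m$, then
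\begin{equation}\label{remez}
|\{s\in B:|q(s)|<\delta\}|\le 4m\,\delta^{1/d}|B|.
\end{equation}
The second is the \emph{strong law} for martingales: the averages of an $L^2$-bounded sequence of martingale differences tend to $0$ almost surely.

\section{Expanding subgroups}

Let $\uu\subset\g^+$ be the Lie algebra of $U$, and let $m=\dim\uu$. Elements of $\g^+$ raise the eigenvalues of $z$, so they act nilpotently in every representation. The map $\exp:\uu\to U$ is a diffeomorphism that takes Lebesgue measure to a bi-invariant Haar measure, also written $|\cdot|$. The next lemma is standard; compare \cite[\S5]{Sh}.

\begin{lemma}\label{linear}
\textup{(a)} If $g_1$ projects nontrivially to each simple factor of $G$, then $G^+$ is expanding.

\textup{(b)} If $U$ is expanding, then no proper ideal of $\g$ contains $\uu$.

\textup{(c)} Let $U$ be expanding, let $V$ be a normed representation with no nonzero $G$-fixed vector, and let $B\subset\uu$ be a closed ball. Then every $U$-fixed vector lies in $V^+$, and there are $c,\lambda>0$ such that
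\[
\max_{s\in B}\|g_t\exp(s)v\|\ge ce^{\lambda t}\|v\|\qquad(v\in V,\ t\ge0).
\]
\end{lemma}

\begin{proof}
(a) Let $V$ be irreducible. The subspace $\{v:\pi_+(G^+v)=0\}\subset V^0\oplus V^-$ is invariant under $G^+$ and $z$. Suppose it is nonzero. By Engel's theorem it contains some $v\ne0$ with $\g^+v=0$. By Poincar\'e--Birkhoff--Witt, $v$ generates $V$ under $\g^0\oplus\g^-$, so $V=V^0\oplus V^-$. Since $z$ has trace zero, it acts as zero. But $z$ lies in no proper ideal of $\g$, so $V$ is trivial.

(b) Otherwise $U$ acts trivially on some simple ideal of $\g$, which is a nontrivial irreducible representation. Since $z$ has trace zero there, this ideal contains a vector $v\ne0$ with $\pi_+(v)=0$. This contradicts expansion.

(c) By complete reducibility, the polynomial $s\mapsto\pi_+(\exp(s)v)$ is nonzero for every $v\ne0$. Hence $v\mapsto\max_{s\in B}\|\pi_+(\exp(s)v)\|$ is a norm on $V$. The inequality follows, since all norms are equivalent and $g_t$ expands $V^+$ exponentially. The space of $U$-fixed vectors is $z$-invariant and meets $V^0\oplus V^-$ trivially, so it lies in $V^+$.
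\end{proof}

From now on $U$ is expanding. By (b), the conjugates of $U$ generate $G$, so (A) applies. Fix $x\in X$. Replacing $L$ by $F$ and $\Gamma$ by the stabilizer of $x$ in $F$, we may assume:
\begin{center}
$L$ is connected, \quad $x=e\Gamma$, \quad $G\Gamma$ is dense in $L$.
\end{center}
Then $\mu_{\overline{Gx}}$ is the $L$-invariant probability measure $\mu$ on $X$.

Put $V=\bigwedge\mathfrak l=V^G\oplus V'$, where $V^G$ is the space of $G$-fixed vectors and $V'$ is its $G$-invariant complement. Write $v=v^G+v'$ accordingly, and fix a Euclidean norm making the summands orthogonal. Since $\alpha$ is arbitrary in (C), we may rescale $D_\infty$ so that all its vectors have norm at least $1$.

\section{The waiting time}

Call $D\subset V$ \emph{admissible} if it is locally finite and $\Gamma$-invariant, contains $D_\infty$, and contains no $G$-fixed vector of norm less than $1$. For example, $D_\infty$ is admissible. Fix an admissible $D$. For $y=l\Gamma$ put $D_y=lD$, and define
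\begin{align*}
\Sigma(D)&=\{y\in X: D_y\text{ contains a $G$-fixed vector of norm}<1\},\\
h(y)&=\sup\{\log^+(1/\|v'\|): v\in D_y,\ \|v^G\|<1\}\in[0,\infty],
\end{align*}
with $\sup\emptyset=0$. The set $\Sigma(D)$ is $G$-invariant and does not contain $x$. By local finiteness, $\Sigma(D)=\{h=\infty\}$. The sets $\{h>r\}$ are defined by strict inequalities, so they are open. Since $(gv)^G=v^G$ and $(gv)'=gv'$ for $g\in G$, we have
\begin{equation}\label{lip}
h(gy)\le h(y)+\log^+\|g^{-1}\|\qquad(g\in G,\ y\in X),
\end{equation}
where the norm is the operator norm on $V$.

The next lemma is a variant of the interval argument of \cite{DM2}. Allowing multiplicity $N$ spares us any analysis of the self-intersections of singular sets.

\begin{lemma}\label{mult}
Let $B\subset\R^m$ be a closed ball and $E\subset B$ a compact set. Let $(q_i)$ be a countable family of nonnegative polynomials of degree at most $d$, each with $\max_Bq_i\ge1$. Suppose that for each $s\in E$, at most $N$ indices $i$ satisfy $q_i(s)<1$. Then for $0<\delta<1$,
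\[
|\{s\in E: q_i(s)<\delta\text{ for some }i\}|\le 12mN\delta^{1/d}|B|.
\]
\end{lemma}

\begin{proof}
First let $m=1$. Consider the pairs $(i,J)$ in which $J$ is a component of $\{s\in B:q_i(s)<1\}$ that meets $E$. As $J\ne B$, we have $\sup_Jq_i=1$. So \eqref{remez} gives $|J\cap\{q_i<\delta\}|\le4\delta^{1/d}|J|$. If $J$ contains a point $s$, it also contains the nearest point of $E$ weakly to the left of $s$, or the nearest one weakly to the right. Thus each $s\in B$ lies in $J$ for at most $2N$ pairs, and $\sum_{(i,J)}|J|\le2N|B|$. This gives the bound $8N\delta^{1/d}|B|$.

For general $m$, we may assume $E\neq\emptyset$ and pick $s_0\in E$. At most $N$ indices have $q_i(s_0)<1$. By \eqref{remez}, they contribute at most $4mN\delta^{1/d}|B|$. To the other indices apply the case $m=1$ on each segment from $s_0$ to $\partial B$. If the segment in direction $\theta$ has length $\ell(\theta)$, polar coordinates bound their contribution by
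\[
8N\delta^{1/d}\int\ell(\theta)^m\,d\theta=8mN\delta^{1/d}|B|.\qedhere
\]
\end{proof}

\begin{proposition}\label{wait}
For each closed ball $B\subset\uu$ there is $A\ge1$ such that the function $f=A(1+h)$ has the following property. For every $\varepsilon>0$ there is a compact set $Q\subset X$, on which $f$ is bounded, such that
\[
|\{s\in B:g_t\exp(s)y\notin Q\}|\le\varepsilon|B|
\qquad\text{whenever }y\in X\text{ and }f(y)\le t<\infty.
\]
\end{proposition}

\begin{proof}
Take $c,\lambda$ from Lemma \ref{linear}(c) for $V'$. Choose $A\ge1$ with $\lambda A\ge1$ and $ce^{\lambda A}\ge1$. Let $y=l\Gamma$ and $t\ge f(y)$, so that $ce^{\lambda t}\ge e^{h(y)}$. Consider the polynomials
\[
q_v(s)=\|g_t\exp(s)v'\|^2,\qquad v\in D_y,\quad \|v^G\|<1.
\]
Their degrees are at most $d=2\dim V$. Since $\|v'\|\ge e^{-h(y)}$, each has $\max_Bq_v\ge1$.

It follows that $\max_{s\in B}\|g_t\exp(s)v\|\ge1$ for \emph{every} $v\in D_y$, the case $\|v^G\|\ge1$ being trivial. So (C) applies to $\Theta(s)=g_t\exp(s)l$ with $\alpha=1$. It gives a compact set $K$, independent of $y$ and $t$, such that $E=\{s\in B:g_t\exp(s)y\in K\}$ satisfies $|B\setminus E|\le\varepsilon|B|/2$.

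As $K$ is compact and $D$ is locally finite, there is $N$ such that each $D_{y'}$ with $y'\in K$ has at most $N$ vectors of norm less than $2$. If $q_v(s)<1$, then $\|g_t\exp(s)v\|<2$. Hence the family $(q_v)$ satisfies the hypotheses of Lemma \ref{mult}. Choose $\delta\in(0,1)$ with $12mN\delta^{1/d}\le\varepsilon/2$. For $s\in E$ outside a set of measure at most $\varepsilon|B|/2$, all the values $q_v(s)$ are at least $\delta$. For such $s$ the point $g_t\exp(s)y$ lies in the compact set
\[
Q=K\cap\{h\le\tfrac12\log(1/\delta)\}.\qedhere
\]
\end{proof}

\section{Random trajectories}

Put $a=g_1$, and let $\Omega\subset U$ be the exponential of a closed unit ball in $\uu$. Let $u_1,u_2,\dots$ be independent and uniformly distributed in $\Omega$, and let $\F_n=\sigma(u_1,\dots,u_n)$. Define $w_0=e$ and
\[
w_{k+1}=(a^{-k}u_{k+1}a^k)\,w_k,\qquad x_k=a^kw_kx=(au_k)\cdots(au_1)x .
\]
In a right-invariant Riemannian metric on $U$, the distance from $w_k$ to $w_{k+1}$ decays exponentially, uniformly in the $u_i$. So $w=\lim w_k$ exists, and we can fix a closed ball $B\subset\uu$ such that $\exp B$ contains all possible values of $w$ and the $w_k$. Each of $w,w_1,w_2,\dots$ has the form $bu_1$ with $b$ independent of $u_1$. Its law therefore has a density bounded by $1/|\Omega|$.

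Let $w^{(n)}_k$ and $w^{(n)}$ be formed in the same way from $u_{n+1},u_{n+2},\dots$. They are independent of $\F_n$, and $w_{n+k}=(a^{-n}w_k^{(n)}a^n)w_n$. Hence
\begin{equation}\label{shift}
x_{n+k}=a^kw^{(n)}_kx_n,\qquad a^nwx=w^{(n)}x_n .
\end{equation}

A \emph{limit measure} is a limit point, as $T\to\infty$, of $\frac1T\int_0^T\delta_{g_twx}\,dt$ in the weak-$*$ topology of $C_c(X)^*$. Every limit measure is $\{g_t\}$-invariant and has mass at most $1$.

\begin{proposition}\label{avoid}
Let $D$ be admissible. Almost surely, every limit measure $\nu$ satisfies $\nu(X\setminus\Sigma(D))=1$.
\end{proposition}

\begin{proof}
Take $f$ from Proposition \ref{wait}. We have $f(x)<\infty$, and by \eqref{lip} there is a constant integer $R\ge2$ such that
\begin{equation}\label{growth}
f(x_{n+1})\le f(x_n)+R-1\qquad\text{for all }n.
\end{equation}
Now fix $0<\varepsilon\le1/(2R^2)$. Apply Proposition \ref{wait} with $\varepsilon|\Omega|/|B|$ in place of $\varepsilon$, and add the point $x$ to the resulting set $Q$. By \eqref{shift} and the density bound,
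\begin{equation}\label{step}
\PP(x_{n+k}\notin Q\mid\F_n)\le\varepsilon\qquad\text{on the event }\{f(x_n)\le k\}.
\end{equation}

Choose an integer $M\ge\sup_Qf$. Define $\tau_0=0$, $Z_0=1$ and
\[
\tau_{j+1}=\tau_j+MZ_j,\qquad
Z_{j+1}=\begin{cases}1&\text{if }x_{\tau_{j+1}}\in Q,\\ RZ_j&\text{otherwise.}\end{cases}
\]
Each $\tau_j$ is a bounded stopping time, and $Z_j$ is $\F_{\tau_j}$-measurable. We have $f(x_{\tau_j})\le MZ_j$ for all $j$. Indeed, this is clear when $x_{\tau_j}\in Q$. Otherwise induction and \eqref{growth} give
\[
f(x_{\tau_j})\le MZ_{j-1}+(R-1)MZ_{j-1}=MZ_j.
\]
So \eqref{step} applies on each event $\{\tau_j=n,\ MZ_j=k\}\in\F_n$, and yields
\[
\E(Z_{j+1}^p\mid\F_{\tau_j})\le1+\varepsilon R^pZ_j^p\qquad(p=1,2).
\]
The case $p=2$ gives $\E Z_j^2\le2$ by induction. The strong law therefore applies to the differences $Z_{j+1}-\E(Z_{j+1}\mid\F_{\tau_j})$. Using $Z_0\le Z_J$ and the case $p=1$, we get almost surely
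\[
\sum_{j<J}Z_j\le\sum_{j<J}Z_{j+1}\le J+\varepsilon R\sum_{j<J}Z_j+o(J).
\]
Since $\varepsilon R\le1/2$, it follows that $\sum_{j<J}(Z_j-1)\le2\varepsilon RJ+o(J)$.

Call the interval $[\tau_j,\tau_{j+1})$ \emph{bad} if $Z_j>1$. Its length is then $MZ_j\le2M(Z_j-1)$. So the bad intervals among the first $J$ have total length at most $4\varepsilon RMJ+o(J)$. Every $T\in[\tau_{J-1},\tau_J)$ satisfies $T\ge M(J-1)$. Hence the union of the bad intervals has upper density at most $4\varepsilon R$ in $[0,\infty)$.

If $t$ lies in an interval $[\tau_j,\tau_{j+1})$ that is not bad, then $x_{\tau_j}\in Q$, and \eqref{shift} gives
\[
g_twx=g_{t-\tau_j}w^{(\tau_j)}x_{\tau_j}\in Q':=\{g_r:0\le r\le M\}\exp(B)\,Q .
\]
The set $Q'$ is compact, and it misses the $G$-invariant set $\Sigma(D)$ because $Q$ does. Thus, almost surely, every limit measure satisfies $\nu(X\setminus\Sigma(D))\ge\nu(Q')\ge1-4\varepsilon R$. As $R$ does not depend on $\varepsilon$, we finish by letting $\varepsilon\to0$ along a sequence.
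\end{proof}

\begin{proposition}\label{inv}
Almost surely, every limit measure is $U$-invariant.
\end{proposition}

\begin{proof}
Fix $u\in U$ and $\varphi\in C_c(X)$, and put
\[
\psi(y)=\int_0^1\bigl(\varphi(ug_ty)-\varphi(g_ty)\bigr)\,dt,\qquad Y_n=\psi(a^nwx).
\]
Since $U$ and $C_c(X)$ are separable, it suffices to show that the averages of the $Y_n$ tend to $0$ almost surely. Let $\varepsilon>0$. We claim that for some $k\ge1$ and all $n\ge k$,
\begin{equation}\label{local}
|\E(Y_n\mid\F_{n-k})|\le\varepsilon,\qquad |Y_n-\E(Y_n\mid\F_{n+k})|\le\varepsilon .
\end{equation}

By \eqref{shift}, $\E(Y_n\mid\F_{n-k})$ is the value at $y=x_{n-k}$ of
\[
\E\,\psi(a^kwy)=\int_k^{k+1}\E\bigl[\varphi\bigl(g_t(g_{-t}ug_t)wy\bigr)-\varphi(g_twy)\bigr]\,dt .
\]
This tends to $0$ as $k\to\infty$, uniformly in $y$, because $g_{-t}ug_t\to e$, the law of $w$ has a density, and translation is continuous in $L^1(U)$. For the second inequality, write $a^nwx=(a^{-k}w^{(n+k)}a^k)\,a^{-k}x_{n+k}$. The first factor tends to $e$ uniformly as $k\to\infty$, and $\psi\in C_c(X)$ is uniformly continuous. So for large $k$, $Y_n$ is within $\varepsilon/2$ of the $\F_{n+k}$-measurable variable $\psi(a^{-k}x_{n+k})$. This proves \eqref{local}.

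Along each residue class of $n$ modulo $2k$, the variables $\E(Y_n\mid\F_{n+k})-\E(Y_n\mid\F_{n-k})$ are bounded martingale differences. By the strong law and \eqref{local}, almost surely $\limsup_N|\frac1N\sum_{n<N}Y_n|\le2\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{Step 1: for $H\in\mathcal H$, the set $\Gamma p_H$ contains no $G$-fixed vector.}
Suppose $p\in\Gamma p_H$ is $G$-fixed. The closed set $\{l\in L:l^{-1}p\in\Gamma p_H\}$ contains $G\Gamma$, so it is all of $L$. Thus $Lp_H=Lp$ is both connected and discrete. Hence $L$ fixes $p_H$, and $H$ is normal. As $X_H\ne\emptyset$, we get $U\subset H$. Lemma \ref{linear}(b), applied to the ideal $\g\cap\mathfrak h$, gives $G\subset H$. Then $H\Gamma$ is closed and dense, so $H\Gamma=L$. Since $\Gamma$ is countable and $L$ is connected, $H=L$, a contradiction.

\smallskip
\emph{Step 2: almost surely, every limit measure equals $\mu$.}
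By Step 1, the sets $D_\infty\cup j^{-1}\Gamma p_H$ are admissible for all $H\in\mathcal H$ and all integers $j\ge1$. Apply Proposition \ref{avoid} to these countably many sets and to $D_\infty$, and apply Proposition \ref{inv}. Almost surely, every limit measure $\nu$ is then a probability measure, is invariant under $U$ and $a$, and vanishes on all the sets
\[
\Sigma_H=\{l\Gamma: l\Gamma p_H\cap V^G\ne\emptyset\},\qquad H\in\mathcal H.
\]

By Poincar\'e recurrence, $\nu$-almost every $y$ satisfies $a^{-n_i}y\to y$ for some sequence $n_i\to\infty$. Suppose such a point lies in $X_H$, say $y=l\Gamma$ with $U\subset lHl^{-1}$. The group $U$ preserves the line through $v=lp_H$ and acts unipotently, so it fixes $v$. By Lemma \ref{linear}(c), $v'\in V^+$, and hence $a^{-n}v\to v^G$. Choose $\gamma_i\in\Gamma$ with $l_i=a^{-n_i}l\gamma_i\to l$. Then
\[
\gamma_i^{-1}p_H=l_i^{-1}a^{-n_i}v\longrightarrow l^{-1}v^G .
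\]
Since $\Gamma p_H$ is closed, $v^G\in l\Gamma p_H$, so $y\in\Sigma_H$. Therefore $\nu(X_H)\le\nu(\Sigma_H)=0$ for all $H\in\mathcal H$, and $\nu=\mu$ by (B).

\smallskip
\emph{Step 3: from $w$ to Haar measure.}
The measures of mass at most $1$ form a weak-$*$ compact set. So Step 2 shows that \eqref{goal} holds almost surely for $u=w$. The point $x$ was arbitrary, and the law of $w$ does not depend on it.

Let $S\subset U$ be the Borel set of those $u$ for which \eqref{goal} fails at $x$. For each $u_0\in U$, apply what we have just proved to $u_0x$, which has the same $G$-orbit as $x$. This gives $\PP(wu_0\in S)=0$. By Fubini's theorem,
\[
|S|=\E\,|w^{-1}S|=\int_U\PP(wu_0\in S)\,du_0=0 .
\]
The last assertion of the theorem is Lemma \ref{linear}(a). \qed

\end{document}
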